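# Periodic body-and-pin frameworks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crystals built from corner-sharing polyhedra are modeled by periodic body-and-pin frameworks, in which rigid bodies are joined in pairs at points. We determine the number of degrees of freedom of a generic three-dimensional framework of this kind with a fixed lattice of periods. The answer is a min-max formula, valid for every periodic graph. We also show that no counting condition of the type known for bars can replace it. The formula gives short certificates of flexibility, and an expected polynomial time algorithm that never errs.

## 1. Introduction

This paper concerns periodic frameworks in $\mathbb R^3$ whose rigid bodies are joined by *pins*: ball joints, each shared by two bodies. We compute the generic rank of their rigidity matrix when the lattice of periods is held fixed.

**Rigid units.** In quartz, perovskites and zeolites, stiff polyhedra of atoms meet in pairs at their corners. The rigid unit model [5] explains the soft modes of these materials by treating the polyhedra as bodies and the shared atoms as pins. Borcea, Streinu and Tanigawa [3] characterized the quotient graphs of minimally rigid periodic body-and-*bar* frameworks, and left the body-and-pin case as an open problem.

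**Pins and genericity.** A pin imposes three constraints, but it does not behave like three generic bars. Two pins between the same bodies form a hinge and remove five degrees of freedom instead of six. The same loss occurs between rigid clusters of bodies, and it is the source of the double banana. For this reason the matroid union methods that handle bars and hinges [12, 13] do not apply.

**The effect of periodicity.** In a periodic framework a rigid cluster may be infinite. A cluster that is periodic in one direction can rotate only about axes of that direction. A fully periodic cluster can only translate. Such clusters transmit constraints along special directions, however generic the pins are.

**Contribution and novelty.** Theorem 1 gives the generic number of degrees of freedom of every periodic body-and-pin framework in $\mathbb R^3$ with fixed lattice. It is stated for the given periodic graph $(G,\Gamma)$, the finest of the three levels distinguished in [3]. The formula counts clusters, pins and hinges, and has one linear-algebraic term. Theorem 13 shows that counting alone is not enough, whether the lattice is fixed or variable.

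The theorem does not settle the variable-lattice model of [2, 3]. In that model it determines the degrees of freedom only up to an additive error of six.

**Related work.** Periodic body-and-bar frameworks with fixed lattice were characterized by Ross [10] in dimension three and by Tanigawa [11] in all dimensions. For finite body-and-pin frameworks a partition formula was conjectured (see [8]), and Jackson, Jordán and Villányi [6] proved its analogue for the $C^1_2$-cofactor matroid. We recall that a 2026 preprint of Zheng, which we could not consult, announces a proof of the finite conjecture by a dimension count for twists whose differences lie on the Klein quadric. The finite statement follows from ours (Corollary 2), but we claim no priority for it.

The shape of our formula, a subspace together with a gain of one for each special component, follows Lovász's matroid matching theorem [9]. Differentiating a generic motion against a stress is a known device, related to Terracini's lemma and to Connelly's argument in [4].

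**Overview.** Section 2 fixes the setting. Section 3 states the formula and proves its easy half. Section 4 studies how motions and stresses vary with the pins, and Section 5 completes the proof. Sections 6 and 7 treat counting conditions and algorithms.

## 2. Periodic graphs and frameworks

**Twists.** An infinitesimal rigid motion, or *twist*, is a pair $Y=(\omega,t)$ in $W=\mathbb R^3\oplus\mathbb R^3$. Its velocity field is $Y(x)=t+\omega\times x$. Orthogonality in $W$ refers to the Klein form
$$\langle(\omega,t),(\omega',t')\rangle=\omega\cdot t'+\omega'\cdot t .$$

We use the following classical facts, which hold over any field of characteristic zero. Nonzero null twists represent projective lines: a rotation represents its axis, and a translation a line at infinity. A totally isotropic subspace of dimension two is a planar pencil of lines. One of dimension three consists either of the lines through a point or of the lines in a plane. For a point $p$ and a direction $z$ we write
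$$\alpha(p)=\{Y: Y(p)=0\},\qquad \alpha_\infty(z)=\{(\omega,t):\omega\parallel z,\ t\perp z\},$$
and $\beta(\Pi)$ denotes the lines in a plane $\Pi$. An $\alpha$-space and a $\beta$-space meet in a pencil if the point lies in the plane, and in zero otherwise. Finally:

**(G)** If $\ell$ is a finite line not parallel to $z$, then every line of $\alpha_\infty(z)+\operatorname{span}(\ell)$ outside $\alpha_\infty(z)$ lies in the plane through $\ell$ parallel to $z$.

A **periodic graph** $(G,\Gamma)$ is a loopless multigraph with a free action of $\Gamma\cong\mathbb Z^3$ and a finite quotient. Vertices stand for bodies and edges for pins. The quotient may have loops, and $G$ need not be connected. After choosing representatives, an edge orbit joins a body $u$ to a translate $\gamma v$, and $\gamma$ is called its *gain*.

A **periodic body-and-pin framework** represents $\Gamma$ as a lattice of translations and places the pins equivariantly at points $p_e$. Infinitesimal rigidity is affinely invariant, so we take the lattice to be $\mathbb Z^3$.

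**The rigidity matrix.** A periodic assignment of twists gives the body $\gamma v$ the twist $\gamma Y_v=(\omega_v,\ t_v+\gamma\times\omega_v)$. It is a **motion** if
$$Y_e(p_e)=0,\qquad\text{where } Y_e=\gamma Y_v-Y_u, \tag{1}$$
for every pin orbit $e$. The rigidity matrix is the matrix of (1).

We take the coordinates of the pin representatives to be algebraically independent, work over the field $\mathbb F=\mathbb Q(p)$, and denote the space of motions by $K$. It contains the three translations. The graph is **generically rigid** if $\dim K=3$. Replacing each body by a complete graph on its pins and four further generic points shows, as in [1], that this is equivalent to continuous rigidity with fixed lattice.

## 3. The rank formula

**Clusters.** Let $\mathcal P$ be a $\Gamma$-invariant partition of the bodies in which each part, or *cluster*, is of one of three kinds:

- a *finite cluster*, with trivial stabilizer;
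- a *chain*, with stabilizer $\mathbb Zc$ for some $c\neq0$;
- a *block*, with stabilizer $\Gamma$.

Consider periodic assignments of twists that are constant on clusters. A chain then has $\omega\parallel c$, and a block has $\omega=0$. The *slide vector* of the assignment lists the number $c\cdot t$ for each orbit of chains and the vector $t$ for each block.

A pin between different clusters is *axial* if their stabilizers share a vector $c\ne0$, and *ordinary* otherwise. An axial pin forces $c\cdot t=c\cdot t'$ for its two clusters, for every such $c$. A **decomposition** is a pair $(\mathcal P,R)$, where $R$ is a rational space of slide vectors satisfying these axial equations.

**Hinges.** A decomposition has two kinds of hinges.

1. A finite cluster and a second cluster, not a block, that are joined by at least two pins.
2. A finite cluster whose pins to blocks lead to $B_1,\dots,B_k$, listed with repetition, such that $\sum a_it_{B_i}=0$ on $R$ for some rationals $a_i$, not all zero, with $\sum a_i=0$.

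Let $n_0,n_1,m_o,m_a,h$ be the numbers of orbits of finite clusters, chains, ordinary pins, axial pins and hinges. Define
$$\operatorname{val}(\mathcal P,R)=6n_0+3n_1+\dim R-3m_o-2m_a+h .$$

**Theorem 1.** *For every periodic graph $(G,\Gamma)$, the generic body-and-pin framework with fixed lattice satisfies*
$$\dim K=\max_{(\mathcal P,R)}\operatorname{val}(\mathcal P,R).$$
*In particular, it is rigid if and only if every decomposition has value at most $3$.*

*Proof of necessity:* We show that $\dim K\ge\operatorname{val}(\mathcal P,R)$. The assignments that are constant on clusters and have slide vector in $R$ form a space $Z(\mathcal P,R)$ of dimension $6n_0+3n_1+\dim R$. On this space a pin inside a cluster imposes no condition, and an axial pin imposes at most two.

The pins of a hinge have relative twists $Y_i=(\omega,\tau_i)$ with a common $\omega$, and $\sum a_i\tau_i=0$. (For the first kind take $a=(1,-1)$.) Put $q=\sum a_ip_i\neq0$. Then
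$$\sum a_iY_i(p_i)=\omega\times q. \tag{2}$$
The scalar product with $q$ gives a dependency among their equations. Different hinge orbits use disjoint sets of ordinary pin orbits. So the rank on $Z(\mathcal P,R)$ is at most $3m_o+2m_a-h$. ∎

Sufficiency is proved in Section 5. We first note two consequences.

**Corollary 2.** *The motion space of a generic finite body-and-pin framework in $\mathbb R^3$ has dimension $\max\big(6k-\sum_{i<j}\ell_{ij}\big)$. The maximum is over partitions of the bodies into parts $P_1,\dots,P_k$, and $\ell_{ij}$ is $0,3,5,6$ when $P_i$ and $P_j$ share $0,1,2$ or more pins.*

*Proof:* The lower bound is clear. For the upper bound, give every pin gain zero. All rigid motions of the finite framework then belong to $K$. So the optimal decomposition constructed in Section 5 consists of the translates of a partition of the finite graph. Its parts have distinct twists, so any two share at most two pins. ∎

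**Corollary 3.** *If $G$ is connected and $G/\Gamma$ is $5$-edge-connected, then $(G,\Gamma)$ is generically rigid.*

*Proof:* Spread the gain of each hinge over its pins. An ordinary pin then costs at least $5/2$, and an axial pin costs $2$. Charge half of each cost to each end. If there are several cluster orbits, a finite one contributes at most $6-25/4$ to the value, and an infinite one at most $4-5$.

A single orbit of chains has an axial pin, so its value is at most $2$. A single orbit of finite clusters has at least three orbits of ordinary pins, so its value is negative. A single block has value at most $3$. ∎

## 4. Moving the pins

A **pin system** consists of a finite-dimensional rational vector space $Z$, a finite set $E$ of pins, and rational linear maps $Y\mapsto Y_e=(\omega_e,\tau_e)$ from $Z$ to $W$. The positions $p_e$ are indeterminates, and scalars are extended to $\mathbb F$. For $F\subseteq E$ let
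$$K(F)=\{Y: Y_e(p_e)=0\text{ for } e\in F\},\qquad K=K(E).$$

A **stress** is a family $\sigma_e=(w_e,\ p_e\times w_e)\in\alpha(p_e)$ with $\sum\langle\sigma_e,Y_e\rangle=0$ on $Z$. We call $w_e$ the force at $e$. Since $\langle\sigma_e,Y_e\rangle=w_e\cdot Y_e(p_e)$, stresses are the dependencies among the pin equations. If they form a space of dimension $s$, then
$$\dim K=\dim Z-3|E|+s. \tag{3}$$
The *dual* system is the orthogonal complement of the image of $Z$ in $W^E$. Passing to it exchanges motions, viewed in $W^E$, with stresses.

**Derivations.** *Constant* will mean defined over $\mathbb Q$. A derivation $\partial$ of $\mathbb F$ is specified by arbitrary vectors $\partial p_e\in\mathbb F^3$, and it *moves* the pins with $\partial p_e\ne0$. A subspace is independent of $p_e$ exactly when it is stable under the derivations that move only $e$. If $Y_g(p_g)=0$, then
$$(\partial Y)_g(p_g)=-\,\omega_g(Y)\times\partial p_g . \tag{4}$$
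The right side has rank at most two as a function of $Y$.

**Lemma 4.** *For every motion $Y$, stress $\sigma$ and pin $e$, the twists $Y_e$ and $\sigma_e$ are linearly dependent.*

*Proof:* Let $\partial$ move only $e$, and pair $\sigma$ with $\partial Y$. By (4), $w_e\cdot(\omega_e\times\partial p_e)=0$ for every $\partial p_e$. ∎

**Lemma 5.** *Let $\phi,\psi:Z\to\mathbb Q^3$ be linear. If $\phi$ maps $K(F)$ onto $\mathbb F^3$ and $\psi=\lambda\phi$ on $K(F)$, then $\lambda$ is constant.*

*Proof:* Let $\partial$ move a single pin $g$. Choose $Y\in K(F)$ with $\phi(Y)\ne0$ and $\omega_g(Y)\times\partial p_g=0$. Then $\partial Y\in K(F)$. Differentiating $\psi(Y)=\lambda\phi(Y)$ gives $\partial\lambda=0$. ∎

We shall combine this with an elementary fact: if linear maps satisfy $\phi\times\psi=0$ identically and $\phi$ has rank at least two, then $\psi$ is a scalar multiple of $\phi$.

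Call a system **critical** if it has a motion $X$ and a stress $\sigma$ that are both nonzero at every pin. By Lemma 4, $\sigma_e=\mu_eX_e$ with $\mu_e\neq 0$, and every motion and stress is a multiple of $X_e$ at $e$. We call the axis of $X_e$ the *line* of $e$. Put
$$T=\{Y\in Z:\langle X_e,Y_e\rangle=0\text{ for all } e\}.$$

**Lemma 6.** *In a critical system the following hold.*

*(i) $T\cap K(E-F)$ is the sum of $K$ and the space of all $\partial X$ with $\partial$ moving only pins of $F$. In particular, a constant linear relation valid on $K$ is valid on $T$.*

*(ii) $\sum_e\mu_e\langle Y_e,Y'_e\rangle=0$ for all $Y,Y'\in T$.*

*(iii) $K(E-e)\subseteq T$, and $Y\mapsto Y_e$ maps $K(E-e)$ onto an $\alpha$-space. So either $\omega_e$ maps $K(E-e)$ onto $\mathbb F^3$, or the direction of the line of $e$ is independent of $p_e$. The second alternative holds if this direction lies in a constant plane.*

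*(iv) A polynomial identity that does not involve $p_e$ and holds on $K$ also holds on $K(E-e)$.*

*Proof:* (i) We have $Y\in T$ exactly when $Y_e(p_e)\perp\omega_e(X)$ for all $e$. By (4), this says that $Y-\partial X\in K$ for some $\partial$. We may take $\partial p_e=0$ wherever $Y_e(p_e)=0$.

(ii) Elements of $K$ contribute nothing, so let $Y=\partial X$. Differentiate the identity $\sum\mu_e\langle X_e,\cdot\rangle=0$ on $Z$ and evaluate at $Y'$.

(iii) For $Y\in K(E-e)$ we have $\langle X_g,Y_g\rangle=0$ when $g\ne e$, and the stress gives the same for $e$. By (ii) the image is totally isotropic. It contains $X_e$ and its derivatives in $p_e$. By (4) it therefore has dimension three and meets $\alpha(p_e)$ in dimension one, so it is an $\alpha$-space. Its center is independent of $p_e$, and the two alternatives correspond to a finite or an infinite center.

(iv) As $p_e$ varies, the line of $e$ is a general line through that center. So the spaces $K$ fill a dense subset of $K(E-e)$. ∎

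We record one more consequence of Lemma 4.

**(H)** If the direction of the line of $e$ depends on $p_g$, then a stress that vanishes at $g$ vanishes at $e$.

Indeed, $\omega_e$ then has rank at least two on $K(E-g)$.

**Lemma 7.** *In a critical system, let two pins $e,f$ have parallel lines, with a direction $z$ that lies in no constant plane. Then there are constants $\lambda,\kappa$ such that $\omega_f=\lambda\omega_e$ for all motions and $w_f=\kappa w_e$ for all stresses.*

*Proof:* The dual system has the same lines. So in each of the two cases below it is enough to prove one of the two assertions.

*Case 1: $z$ depends on $p_e$ or $p_f$,* say on $p_e$. By Lemma 6, on $K(E-e)$ the map $\omega_e$ is onto and $\omega_e\times\omega_f=0$. Thus $\omega_f=\lambda\omega_e$ there, and Lemma 5 applies.

*Case 2: $z$ depends on neither.* Normalize one coordinate of $z$ to $1$, and let $N\neq\emptyset$ be the set of pins on which $z$ depends.

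The vector $z$ and its first partial derivatives span $\mathbb F^3$. Otherwise they span a plane. For $g\in N$ this plane is $\omega_e(K(E-g))$, so it is independent of $p_g$. It is also independent of the other pins. Thus it is constant, contrary to the hypothesis.

By (H) and its dual, the stresses and the motions each have a one-dimensional restriction to $\{e,f\}$. Let $U\subseteq W^2$ be the image of $K(E-e-f)$. Both $U$ and $U^\perp$ meet $\alpha(p_e)\oplus\alpha(p_f)$ in dimension one. Hence $\dim U=6$ and $U\ne\alpha_\infty(z)^2$. The image $U'$ of $K'=K(E-e)+K(E-f)$ lies in $\alpha_\infty(z)^2$ and has dimension five, by (4). Therefore the map
$$\eta(Y)=(z\times\omega_e,\ z\cdot\tau_e,\ z\times\omega_f,\ z\cdot\tau_f)$$
vanishes on $K'$ and sends $K(E-e-f)$ onto a one-dimensional space $\mathbb Fy$.

Let $\partial$ move a single pin $g\in N$, with $\partial z\ne0$. Define $\eta_\partial$ like $\eta$, with $\partial z$ in place of $z$. For $Y\in K'$ we have $\eta(\partial Y)=-\eta_\partial(Y)$, so
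$$\omega_g(Y)\times\partial p_g=0\quad\Longrightarrow\quad\eta_\partial(Y)\in\mathbb Fy. \tag{5}$$
The left side imposes at most two conditions. On the other hand $\eta_\partial$ has rank four on $\alpha_\infty(z)^2$, hence rank at least three on $U'$. It follows that this rank is exactly three, that $y$ is in the image, and that (5) is an equivalence.

Apply this to two derivations with $z,\partial z,\partial'z$ independent. Since $y$ is in both images, $y=(0,y_e,0,y_f)$. Since both ranks drop on $U'$, the space $U'$ contains both kernels in $\alpha_\infty(z)^2$. These span all pairs of translations orthogonal to $z$.

So for each $\tau\perp z$ there is $Y^\tau\in K'$ with $Y^\tau_e=(0,y_e\tau)$ and $Y^\tau_f=(0,y_f\tau)$. It satisfies the right side of (5) for every $\partial$ considered. Hence $\omega_g(Y^\tau)=0$, and so $Y^\tau_g=0$, for all $g\in N$.

Restrict $Z$ by the constant equations $\omega_e=\omega_f=0$ and $Y_g=0$ for $g\in N$. Let $K^*$ be the motions of this subspace for the pins outside $N\cup\{e,f\}$. It contains every $Y^\tau$. With $w_f=\kappa w_e$, the stress gives
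$$z\cdot(\tau_e+\kappa\tau_f)=0\quad\text{on }K^*.$$
The space $K^*$ does not depend on the pins of $N\cup\{e,f\}$. So the equation survives when these are replaced by new indeterminates, which changes $(z,\kappa)$ to $(z',\kappa')$. Evaluating on $Y^\tau$ gives $y_e+\kappa'y_f=0$. Thus $y_f\neq0$, and $\kappa'$ does not involve the new indeterminates, so $\kappa'=\kappa$.

The values of $z'$ span three-space, so $\tau_e=-\kappa\tau_f$ on $K^*$. Also $\tau_f(K^*)$ contains $z^\perp$ and $z'^\perp$, so it is all of $\mathbb F^3$. By Lemma 5, $\kappa$ is constant. ∎

## 5. Reduced systems and the proof of sufficiency

We now define a class of pin systems that contains the frameworks of interest and is large enough for induction.

There is a finite set of *vertices*. Each vertex $v$ has a nonzero rational subspace $\Omega_v\subseteq\mathbb Q^3$ and a twist $Y_v=(\omega_v,t_v)$ with $\omega_v\in\Omega_v$. If $\Omega_v$ is a line, spanned by $c_v$, we call $v$ a *chain*. Pins are of two types.

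- A **link** joins distinct vertices $u,v$, has a gain $\gamma$, and has $Y_e=\gamma Y_v-Y_u$.
- An **anchor** sits at a vertex $v$ with $\dim\Omega_v=3$. It has its own vector unknown $b_e$, and $Y_e=(0,b_e)-Y_v$.

The space $Z$ is cut out by arbitrary homogeneous rational linear equations in the numbers $c_v\cdot t_v$ and the vectors $b_e$. We require only that the three translations, with all $\omega_v=0$ and all $t_v$ and $b_e$ equal, satisfy them.

When we work at a vertex $v$, we write each of its links as $Y_e=\gamma Y_u-Y_v$, and translate the data of the neighbor $u$ accordingly. This changes twists by isometries and pin positions by constants.

The system is **reduced** if it satisfies the following conditions.

- **(C1)** No $Y_e$ vanishes on all of $K$.
- **(C2)** $\omega_v(K)\ne0$. If $\dim\Omega_v\ge2$, then $\omega_v(K)$ lies in no constant line.
- **(C3)** No link joins two chains with the same $\Omega$.
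- **(C4)** At a vertex that is not a chain, no two links have $Y_e=Y_f$ on $K$. Its anchors satisfy no nontrivial constant relation $\sum a_eb_e=0$ on $K$ with $\sum a_e=0$.

These conditions persist when $K$ grows, in particular when pins are deleted.

**Proposition 8.** *A reduced system has no nonzero stress.*

*Proof of sufficiency in Theorem 1:* Put two bodies in the same cluster when every motion gives them the same twist. The stabilizer of a cluster is $\{\gamma:\gamma\times\omega=0\text{ on }K\}$, so each cluster is finite, a chain or a block. Let $R$ be the smallest constant space containing the slide vectors of all motions. This is a decomposition, and $K$ is the motion space of the pin system formed by $Z(\mathcal P,R)$ and the pins between different clusters.

By (3), it suffices to show $s\le m_a+h$. Delete the axial pins, and one pin with $a_i\neq0$ from each hinge. By Lemma 4, each deletion lowers $s$ by at most one. We claim that what remains is a reduced system.

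Its vertices are the orbits of finite clusters, with $\Omega_v=\mathbb Q^3$, and the orbits of chains. Pins to blocks become anchors, with $b_e$ the velocity of the block. A pin with $\omega_e=0$ has $Y_e=0$, so no remaining pin joins two clusters of the same orbit. Conditions (C1)–(C3) hold by construction.

For (C4), two different clusters share at most two pins, and one of them has been deleted. By (2), each relation $a$ among the anchors at $v$ forces $\omega_v\parallel\sum a_ip_i$. So there was at most one such relation up to scale, and it has been destroyed. Proposition 8 now gives $s\le m_a+h$. ∎

The rest of this section proves Proposition 8. A dimension count shows that a counterexample has small average degree. Lemma 6(ii) then shows that vertices of small degree have neighbors of large degree, and the two statements are incompatible.

**A minimal counterexample.** Take a counterexample with the fewest pins and no vertex without pins. Subject to this, let $\dim Z$ be as large as possible. Every nonzero stress is nonzero at all pins, so by Lemma 4 the system is critical and $s=1$.

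Choose $X\in K$ with all $X_e$ and $\omega_v$ nonzero, and with $X_e\neq X_f$ for the pairs of links in (C4). From now on $\omega_v$ and $\omega_e$ denote values at $X$, unless a space such as $K$ or $T$ is named.

**Lemma 9.** *If $v$ has anchors, then $\omega_v$ lies in no constant plane, and the coefficients $\mu_e$ of its anchors have constant ratios.*

*Proof:* By Lemma 4, $\omega_v(K)$ is one-dimensional. Suppose it lies in a constant plane, and replace $\Omega_v$ by that plane. Then $K$ is unchanged and $\dim Z$ drops by one, so now $s=2$. By (C2), the direction of $\omega_v$ depends on some pin $g$. Some nonzero stress vanishes at $g$, and by (H) it vanishes on all anchors at $v$. Deleting these anchors gives a smaller counterexample. The second assertion now follows from Lemma 7. ∎

Let $a_e$ be constants proportional to these $\mu_e$, scaled so that $\sum a_e$ is $0$ or $1$. Put
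$$q_v=\sum a_ep_e,\qquad \bar b_v=\sum a_eb_e .$$
The coordinates of $q_v$ are algebraically independent over the positions of the links. Let $\Delta_v$ be the space of variations of the anchor unknowns at $v$ with $\bar b_v=0$. The stress annihilates $\Delta_v$, so $\Delta_v\subseteq Z$ by the maximality of $Z$.

**Local equilibrium.** Let $\deg v$ be the number of links at $v$, and let $P_v\subseteq W$ be the span of their lines. Their resultant is $\rho_v=\sum\mu_eX_e\in P_v$. Pairing the stress with variations of $Y_v$ shows that there are four kinds of vertices.

- At a *chain*, $\rho_v\in\alpha_\infty(c_v)$.
- A *free* vertex has $\dim\Omega_v=3$ and no anchors. Here $\rho_v=0$.
- A *tied* vertex has anchors with $\sum a_e=1$. Here $\rho_v$ is the line through $q_v$ parallel to $\omega_v$.
- Every other vertex is *torqued*, meaning that $\rho_v=(0,\nu)$. Either $\dim\Omega_v=2$ and $\nu\perp\Omega_v$, or $v$ has anchors with $\sum a_e=0$ and $\nu$ is a nonzero multiple of $q_v\times\omega_v$.

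At a torqued vertex $\nu\ne0$. In the first case we could otherwise enlarge $\Omega_v$. In the second case $\bar b_v$ would otherwise vanish on $K$, contrary to (C4). Note that $\nu$ has constant direction or is orthogonal to $q_v$. So it is never normal to the plane through three link positions.

Define $T_v=P_v^\perp\cap\alpha_\infty(c_v)$ for a chain, and $T_v=P_v^\perp$ otherwise. Then
$$\dim T_v\ge4-\deg v\ \text{ for chains},\qquad \dim T_v\ge6-\deg v\ \text{ otherwise}. \tag{6}$$

Each $y\in T_v$ *lifts* to an element of $T$ with $Y_v=y$, with anchor part in $\Delta_v$, and with all other unknowns zero. If $\dim\Omega_v=2$, this holds because $y\perp\rho_v$. If $v$ has anchors, take $b_e=-\langle X_e,y\rangle\,\omega_v/(\omega_v\cdot\omega_v)$. This lies in $\Delta_v$, again because $y\perp\rho_v$.

**Lemma 10.**

*(i) If exactly one link joins $u$ and $v$, then $T_u\perp T_v$.*

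*(ii) If $v$ has anchors and a link parallel to $\omega_v$, then $T_v$ consists of translations and $\deg v\ge5$.*

*(iii) If two links $e,f$ join $u$ and $v$, then $v$ is not a chain. Moreover $\omega_u,\omega_v\in\operatorname{span}(\gamma,\ p_e-p_f)$ on $K$, for a constant $\gamma\ne0$.*

*Proof:* (i) Apply Lemma 6(ii) to the lifts.

(ii) By Lemmas 7 and 9, $\omega_u=\lambda\omega_v$ on $K$, where $u$ is the other end of the link and $\lambda$ is constant. By (C2), $\lambda\ne0$. The relation holds on $T$, so every element of $T_v$ is a translation. Thus $P_v$ contains all translations. The links then cannot all be parallel, so $\dim P_v\ge5$.

(iii) Let $\gamma$ be the difference of the gains. Subtracting the two pin equations gives
$$(\omega_u-\omega_v)\times(p_e-p_f)=\omega_u\times\gamma.$$
If $\gamma\ne0$, scalar products with $p_e-p_f$ and with $\gamma$ give the stated inclusion. For a chain $v$ it forces $\gamma\parallel c_v$.

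So if $\gamma=0$ or $v$ is a chain, the two links have equal twists as seen from $u$. By (C4), both ends are then chains. The common line passes through two generic points, yet its direction lies in $\operatorname{span}(c_u,c_v)$. This is impossible. ∎

**The count.** Let $Z_0\subseteq Z$ be the subspace where all $Y_v$ vanish, and let $T_0=T\cap Z_0$. On $T_0$ we have $b_e\perp\omega_v(X)$ for each anchor $e$ at $v$. Put $r_v=2-\dim\bar b_v(T_0)$ if $v$ has anchors, and $r_v=0$ otherwise. Lemma 6(ii), applied to $T_0$ and the lifts of $T_v$, shows that for a vertex with anchors
$$P_v\text{ contains }2-r_v\text{ independent translations orthogonal to }\omega_v. \tag{7}$$

Let $k$ be the total number of anchors. Then $\dim T_0\le 2k-\sum r_v$ and $\dim Z_0\le\dim T_0+k$. Hence
$$\dim Z\le\sum_v(3+\dim\Omega_v-r_v)+3k .$$
The translations and $X$ give $\dim K\ge4$, so (3) gives $3|E|\le\dim Z-3$. Define the *excess* of $v$ by
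$$\varepsilon_v=\tfrac32\deg v+r_v-3-\dim\Omega_v .$$
Since $|E|=k+\frac12\sum\deg v$, we obtain
$$\sum_v\varepsilon_v\le-3. \tag{8}$$

**Vertices of negative excess.** We treat the most delicate configuration first.

**Lemma 11.** *Let $v$ be torqued, of degree two or three, with all its links parallel to a direction $z$. Then its links lead to distinct vertices. Furthermore:*

*(i) if $\deg v=2$, then $v$ has anchors, $r_v=2$, and $T_u=0$ for both neighbors $u$;*

*(ii) if $\deg v=3$, then no neighbor $u$ has $T_u=\alpha_\infty(z)$.*

*Proof:* Number the links $1,2$ or $1,2,3$. Both $z$ and $\omega_v$ are orthogonal to $\nu$.

Suppose links $1$ and $2$ have the same ends. By Lemma 10(iii), $z$ and $\omega_v$ lie in $\Pi=\operatorname{span}(\gamma,p_1-p_2)$. If $v$ has anchors, these two vectors are independent by Lemma 10(ii). Then $\Pi=\nu^\perp$ contains $q_v$, which is false. If $\dim\Omega_v=2$, then $z\in\Omega_v$ is independent of $p_1$ by Lemma 6(iii), so $z\parallel\gamma$. Then $\omega_v(K)$ lies in the constant line $\Pi\cap\Omega_v$, contrary to (C2). So the neighbors are distinct.

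Next suppose that $z$ lies in no constant plane. By Lemma 7, the maps $\omega_i$ are constant multiples of each other on $K$, hence on $T$. The space $T_v\supseteq\alpha_\infty(z)$ contains a rotation, so
$$\text{the maps }\omega_i\text{ are all equal on }T. \tag{9}$$
Then $T_u$ consists of translations for each neighbor $u$. This proves (ii) in this case.

*Proof of (i).* Here $\nu$ is a nonzero multiple of $(p_1-p_2)\times z$, so its direction is not constant. Thus $v$ has anchors and $\nu\parallel(p_1-p_2)\times q_v$. If $z$ lay in a constant plane, it would be independent of $p_1$. Then $z\perp\nu$ would force $z\parallel q_v$, which is absurd. So (9) holds.

On $K$, both $\psi=\tau_1-\tau_2$ and $\bar b_v$ take values parallel to $\nu$, and neither vanishes at $X$. Let $E_v$ be the set of all pins at $v$, and let $e\in E_v$. On $K(E-e)$ we have $\psi\times\bar b_v=0$ by Lemma 6(iv). The map $\bar b_v$ has rank at least two there, because the direction of $\nu$ depends on $p_e$. Hence $\psi=\lambda\bar b_v$ on every $K(E-e)$, with one $\lambda\ne0$. By Lemma 6 this relation holds on $T\cap K(E-E_v)$.

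It also holds on the space $W\oplus\Delta_v$ of variations at $v$, where both sides vanish. Consider the functionals $\langle X_e,Y_e\rangle$, $e\in E_v$. On $K(E-E_v)$ they satisfy the dependency given by $\mu$. On $W\oplus\Delta_v$ they satisfy no other: $\Delta_v$ fixes the ratios of the anchor coefficients, and the two link lines are independent. Therefore
$$K(E-E_v)=\big(T\cap K(E-E_v)\big)+(W\oplus\Delta_v),$$
and $\psi=\lambda\bar b_v$ on this whole space.

The image of this space under $\bar b_v$ is independent of the pins at $v$ and contains $(p_1-p_2)\times q_v$. So it is $\mathbb F^3$, and $\lambda$ is constant by Lemma 5. Thus $Y_1-Y_2=(0,\lambda\bar b_v)$ on $T$. Applied to $T_0$ this gives $r_v=2$. Applied to the lifts of $T_u$ it gives $T_u=0$.

*Proof of (ii) when $z$ lies in a constant plane.* Now $z$ is independent of $p_1,p_2,p_3$. So is the direction of $\nu$, which is constant or is that of $z\times q_v$. Put
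$$K'=K(E-\{1,2,3\}),\qquad K''=K(E-1)+K(E-2)+K(E-3)\subseteq K'.$$

The triple $(\sigma_1,\sigma_2,\sigma_3)$ and its derivatives in $p_1,p_2,p_3$ annihilate $K'$. By (4) they span at least seven dimensions. They lie in the space of triples in $\alpha_\infty(z)^3$ whose sum is a multiple of $(0,\nu)$. That space has dimension seven, so they span it. In particular all triples with sum zero annihilate $K'$, which means that
$$Y_i-Y_j\in\alpha_\infty(z)\quad\text{on }K'.$$
Similarly, $K''$ has an image of dimension at least seven in $\alpha_\infty(z)^3$. So the map $(Y_1-Y_3,\ Y_2-Y_3)$ has rank at least four on $K''$.

Suppose some difference $Y_i-Y_j$ maps $K'$ onto $\alpha_\infty(z)$. It is the relative twist of two neighbors of $v$. Replace the three links by one new link with this twist. The line through the new pin parallel to $z$ annihilates $K'$, so the new system has a stress.

The new system is reduced. As the new pin varies, its motion spaces span $K'\supseteq K$, so the old nonvanishing conditions persist. The new link satisfies (C1). It satisfies (C4) because $\alpha_\infty(z)\neq\alpha(p_g)$ for every pin $g$. It satisfies (C3) because otherwise $z$, and then $\omega_v$, would be parallel to the common axis of the two chains. This contradicts minimality.

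So all three differences have rank at most two on $K'$. It follows that $(Y_1-Y_3,\ Y_2-Y_3)$ maps both $K'$ and $K''$ onto $L\oplus L$, for a single two-dimensional space $L$.

Now suppose that the other end $u$ of link $1$ has $T_u=\alpha_\infty(z)$. Then $u$ is not a chain, since otherwise $\omega_v\parallel c_u$. So all links at $u$ are parallel to $z$, and $u$ is not tied, by Lemma 10(ii).

Let $g\ne1$ be a link at $u$, and let $\partial$ move only $g$. On $K''$ we have $\omega_g\parallel z$, so $\omega_g$ vanishes on a hyperplane of $K''$. For $Y$ in this hyperplane, $\partial Y\in K'$. The corresponding vectors $Y_1-Y_3$ and $Y_2-Y_3$ span $L$, so $\partial L\subseteq L$. Thus $L$ is independent of the positions of all links at $u$.

A translation $y=(0,t)\in T_u$ has a lift that vanishes at every pin except the links at $u$: if $u$ has anchors, take all their $b_e$ equal to $t$. By Lemma 6(i), this lift satisfies $Y_1-Y_3\in L$, so $y\in L$. Hence $L$ consists of the translations orthogonal to $z$. Then $\omega_1=\omega_3$ on $K$, and so on $T$. This is impossible, because $T_u$ contains a rotation. ∎

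**Lemma 12.** *Every vertex has degree at least two. If $\varepsilon_v<0$, then the links at $v$ lead to distinct vertices, and one of the following holds.*

*(a) $\varepsilon_v\ge-\frac12\deg v$, and there is a plane $\Pi_v$ with $T_u\subseteq\beta(\Pi_v)$ for every neighbor $u$. This plane contains the link positions of $v$ and depends only on the pins at $v$. It is parallel to no constant direction, except $c_v$ when $v$ is a chain.*

*(b) $\deg v=3$, $\varepsilon_v\ge-\frac12$, and $\dim T_u\le2$ for every neighbor $u$. If $\dim T_u=2$, then $T_u$ is totally isotropic or contains the line of the link $uv$.*

*Proof:* We need only consider chains of degree at most two and other vertices of degree at most three.

*Chains.* No link at $v$ is parallel to $c_v$, by (C2) and (C3) at its other end. So $\deg v=2$, and the neighbors are distinct by Lemma 10(iii). By (G), both lines lie in the plane $\Pi_v$ through $p_1,p_2$ parallel to $c_v$, and $T_v=\alpha_\infty(c_v)\cap\beta(\Pi_v)$. This pencil and either line together span $\beta(\Pi_v)$. Lemma 10(i) gives (a), with $\varepsilon_v=-1$.

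*Free vertices.* Degree one is impossible. In degree two the lines coincide, so $T_v$ has dimension five and is not totally isotropic. Lemma 6(ii) then gives $\mu_1+\mu_2=0$. So $X_1=X_2$, contrary to the choice of $X$.

In degree three the lines span a pencil in the plane $\Pi_v$ through $p_1,p_2,p_3$. Two links with the same ends would make $\Pi_v$ parallel to a constant vector, by Lemma 10(iii). So the neighbors are distinct, and $T_u\subseteq P_v\subseteq\beta(\Pi_v)$. This is (a), with $\varepsilon_v=-\frac32$.

*Tied vertices.* By Lemma 10(ii), no link is parallel to $\omega_v$, so $\deg v\ge2$. In degree two, the two lines and $\rho_v$ span a pencil in the plane $\Pi_v$ through $p_1,p_2,q_v$. The lines of this pencil are not parallel. So the neighbors are distinct, and $r_v=2$ by (7). This is (a), with $\varepsilon_v=-1$.

In degree three, suppose $r_v\le1$. By (7), $P_v$ contains a pencil of $\alpha_\infty(\omega_v)$, spanned by $\rho_v$ and a translation. By (G) the three lines lie in one plane, and then so does $\rho_v$. But $p_1,p_2,p_3,q_v$ are not coplanar. So $r_v=2$ and $\varepsilon_v>0$.

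*Torqued vertices.* The forces on the links sum to zero and $\nu\ne0$, so $\deg v\ge2$. In degree two the links are parallel. Lemma 11 gives (a), with $\varepsilon_v=-1$ and $\Pi_v$ the plane through $p_1,p_2$ parallel to $q_v$.

In degree three we have $\dim P_v=3$, since otherwise the three lines would lie in a plane normal to $\nu$. If $v$ has anchors, then $r_v\ge1$, since otherwise (7) would make all links parallel to $\omega_v$. So $\varepsilon_v\ge-\frac12$.

If two of the links are parallel, then all three are, and $P_v=\alpha_\infty(z)$. Lemmas 11 and 10(i) give $T_u\subsetneq\alpha_\infty(z)$, and (b) holds.

Otherwise the neighbors are distinct, and $T_u\subseteq P_v\cap X_i^\perp$ for the end $u$ of link $i$. This space contains $X_i$. It has dimension two unless $X_i\perp P_v$, so it remains to exclude that case. Say $X_1\perp P_v$. The Klein form on $P_v/\mathbb FX_1$ has three distinct null directions $X_2,X_3,\rho_v$. So $P_v$ is totally isotropic, and it contains $(0,\nu)$. Then the three lines are parallel or lie in a plane normal to $\nu$, and both possibilities have been excluded. ∎

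**Redistributing the excess.** *Proof of Proposition 8:* Let $u$ be adjacent to a vertex $v$ of negative excess. Then $\dim T_u\le2$. In case (b) this is stated in Lemma 12. In case (a), equality $T_u=\beta(\Pi_v)$ would put a second link of $u$ in $\Pi_v$, although its position is independent of that plane.

If $u$ is a chain and $v$ is of type (a), then $T_u\subseteq\alpha_\infty(c_u)\cap\beta(\Pi_v)=0$, using (C3). Together with (6), these two facts show that no two vertices of negative excess are adjacent.

Let each vertex of type (a) receive $\frac12$ along each of its links, and each vertex of type (b) receive $\frac16$. Their excess becomes nonnegative. We check that every paying vertex $u$ can afford this. Let $d=\deg u$, and let $j$ be the number of its neighbors of type (a).

The planes of these neighbors depend on disjoint sets of pins, and each contains at least two of its own pins. So any two are distinct and no three share a line. Hence $j\le2$ if $T_u\ne0$, and $j\le1$ if $\dim T_u=2$. There are four cases.

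1. *$T_u=0$.* By (6), $d\ge4$ for a chain and $d\ge6$ otherwise. So $\varepsilon_u\ge d/2$, which covers the payment.

2. *$T_u\ne0$ and $u$ is a chain.* Then $j=0$ and $d\ge3$, so $\varepsilon_u=\frac32d-4\ge d/6$.

3. *$T_u\ne0$, $u$ is not a chain, and $d\ge5$.* The payment is at most $\frac23+\frac d6\le\frac32d-6\le\varepsilon_u$.

4. *$u$ is not a chain and $d\le4$.* By (6), $d=4$ and $\dim T_u=2$, so the payment is at most $1$. The four lines are independent, so $u$ is not free. If $\dim\Omega_u=2$, then $\varepsilon_u=1$. Otherwise $u$ has anchors and $\varepsilon_u=r_u$.

In the last situation, suppose $r_u=0$. By (7), every element of $T_u$ has angular part parallel to $\omega_u$. By Lemma 10(ii), no link at $u$ is parallel to $\omega_u$, so $T_u$ contains no line of a link. By Lemma 12, $T_u$ is therefore totally isotropic. It does not consist of translations, since the four lines would then be parallel and dependent. Thus $T_u\subseteq\alpha_\infty(\omega_u)\subseteq P_u$. By (G), the four lines lie in one plane, which is impossible for generic pins. So $r_u\ge1$.

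Every vertex now has nonnegative excess, contradicting (8). ∎

This completes the proof of Theorem 1.

## 6. On counting conditions in terms of $(G,\Gamma)$

The sparsity conditions for periodic body-and-bar frameworks [3, 10, 11] use only the following data about a set of edges of $G/\Gamma$: its size, its vertices, its components, and the ranks of the lattices generated by the gains of its cycles. For pins these data are not enough.

**Theorem 13.** *There are two connected periodic graphs with the same quotient and the same rank of cycle gains on every edge set, of which one is generically rigid as a body-and-pin framework and the other is not. This holds for both the fixed and the variable lattice.*

*Proof:* Pin a body to its translates by the three unit vectors. This fixes the lattice up to rotation, so the two models agree, and the body can only translate.

Take two such bodies, with velocities $t$ and $t'$, and a nonzero integer vector $c$. Join them by a path of three pins $p_1,p_2,p_3$ of gain zero through two new bodies. Pin each new body to its own translate by $c$. The new bodies have angular velocities $xc$ and $x'c$, and the path imposes
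$$t'-t=x\,c\times(p_2-p_1)+x'\,c\times(p_3-p_2).$$
This has a solution, necessarily unique, exactly when $c\cdot(t'-t)=0$.

Now take three translating bodies. Join each pair by two such paths, using the vectors $(c_1,c_2)$, $(c_3,c_4)$ and $(c_5,c_6)$. The framework is rigid exactly when
$$\det(c_1\times c_2,\ c_3\times c_4,\ c_5\times c_6)\ne0,$$
that is, when three lines of the projective plane are not concurrent. Both outcomes occur with any three of the nine vectors (the $c_i$ and the unit vectors) independent. The ranks of cycle gains then agree on every edge set. ∎

**Remark.** Start from any bar-and-joint framework in $\mathbb R^3$ with rational coordinates, however special. Use a translating body for each joint and a path as above for each bar. The resulting *generic* body-and-pin framework has the same space of infinitesimal motions. This explains the term $\dim R$ in Theorem 1.

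## 7. Algorithms

Evaluating the rigidity matrix at random pin positions can certify rigidity, but it cannot certify generic flexibility. Theorem 1 supplies the missing certificate.

Let $n$ be the number of body orbits, and let $\bar K$ be the smallest constant space containing $K$. The optimal decomposition of Section 5 can be read from $\bar K$ by solving linear systems over $\mathbb Z$ and $\mathbb Q$.

To find $\bar K$, take the span of the kernels at $6n$ random placements with coordinates in $\{1,\dots,100n^2\}$. A placement of maximal rank has its kernel in $\bar K$. If the current span is smaller than $\bar K$, append to the matrix a row that vanishes on this span but not on $\bar K$. This raises the generic rank, and a minor of degree at most $6n$ witnesses the increase. By the Schwartz–Zippel bound, all placements have maximal rank and their kernels span $\bar K$ with probability greater than $1/2$.

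Finally, check that the result is a decomposition and compare its value with the nullity at one placement. The generic dimension lies between these two numbers, so equality certifies both. Repeating until equality occurs computes $\dim K$ without error in expected polynomial time. In particular, generic rigidity of these frameworks is in $\mathrm{NP}\cap\mathrm{coNP}$.

### Conclusions

In a generic periodic body-and-pin framework with fixed lattice, once the clusters and the relations among their slides are taken into account, every remaining dependency comes from an axial pin or a hinge. The following questions remain open:

- (a) an exact formula for the variable lattice;
- (b) a formula for rigid unit modes at nonzero wave vectors;
- (c) a deterministic polynomial time algorithm for the maximum in Theorem 1;
- (d) which special pin positions still attain the generic rank, in the spirit of the molecular theorem [7].
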